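\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tn}{\widetilde\nabla}

\title[A short proof of the prolongation theorem]{A short proof of the prolongation theorem for regular infinitesimal flag manifolds}
\author{Claude}
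\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Neusser says that a semi-linear system on a regular infinitesimal flag manifold, whose weighted symbol is a Cartan projection, is equivalent to a closed first order system $\tn\Sigma+C(\Sigma)=0$ on a natural vector bundle. We give a short proof, which uses neither Lie algebra cohomology nor curvature. The new unknowns and certain derivatives of the equation form global fibre coordinates on a weighted jet bundle, and in these coordinates $C$ is given by a single formula. The argument extends to Levi subalgebras with center of any dimension, where it applies to semi-linear systems of mixed orders with arbitrary lower order terms.
\end{abstract}

\maketitle

\section{Introduction}

To prolong an overdetermined system $Ds=0$ is to collect finitely many derivatives of $s$ in a section $\Sigma=Ls$ of a vector bundle $V$, in such a way that the system becomes $\tn\Sigma+C(\Sigma)=0$ for a linear connection $\tn$ and a bundle map $C$. Branson, \v Cap, Eastwood and Gover \cite{BCEG} achieved this for semi-linear systems whose symbol is a Cartan projection, on the geometric structures defined by $|1|$-graded semisimple Lie algebras. Using the weighted jets of Morimoto \cite{Mor}, Neusser extended their result to regular infinitesimal flag structures, see \cite[Theorem 5.1]{N}.

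The proof in \cite{N} relies on Kostant's theorem and algebraic Hodge theory \cite{Kost} to find $V$ and to compare it with the jet bundles. The equation is then rewritten three times. First, it is compared with a model operator. Second, the missing components of $\tn\Sigma$ are computed by a recursion involving the curvature of $\tn$, which introduces higher derivatives of $\Sigma$. Third, after an estimate of their orders, these derivatives are removed by another recursion.

The other approaches known to us concern linear equations and do not give the full statement. Eastwood and Gover \cite{EG} have an iterative procedure on ordinary and on contact manifolds. In \cite{N09} the prolonged operators are assumed to have constant rank. Hammerl, Somberg, Sou\v cek and \v Silhan \cite{HSSS} prolong first BGG operators invariantly, again by a curvature recursion. The recent procedure of Eastwood and Leistner \cite{EL} requires a lift of the curvature at each stage.

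The purpose of this article is to show that $C$ can be written down at once. We differentiate $Ds$ and project each derivative to the image of its symbol. Call the result $Rs$. For a suitable $m$ the map
$$\Theta:j^m_xs\mapsto(Ls(x),Rs(x))$$
is triangular with invertible linear diagonal, hence a diffeomorphism, and
$$C(v)=-(\tn L)\bigl(\Theta^{-1}(v,0)\bigr)$$
has the required property. We define $V$ directly from the symbol. To identify it we only need the presentation of a finite dimensional irreducible representation by generators and relations. No result of \cite{N} is used, and we recover the same $V$, $\tn$ and $L$.

Several of the ingredients are taken from earlier work. Solving the differentiated equations for the derivatives that they determine is the classical idea behind systems of finite type \cite{Spencer}. For parallel linear operators on ordinary manifolds, the resulting connection is sketched by Semmelmann and Weingart \cite[Section 6]{SW}. Projecting a differential consequence to the image of its symbol is a device of \cite[Section 2]{EG}. The connection $\tn$ and the normalisation of $L$ come from \cite{BCEG,N} and have their origin in \cite{CSS,CD}. Proposition \ref{pres} is the well known beginning of the resolution in \cite{Lep}. Our contribution is the construction of $C$ from $\Theta$, together with a pointwise argument showing that the closed system has no extra solutions.

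Sections \ref{jets}--\ref{hw} contain the background, and the theorem is proved in Section \ref{onedim}. After an example on contact manifolds, we treat Levi subalgebras with larger center in Section \ref{general}, removing the restrictions under which this case is discussed in \cite{N}.

\section{Filtered manifolds and weighted jet bundles}\label{jets}

We recall the notions needed to state the theorem, see \cite{Mor}, and prove two elementary properties of symbols. A \emph{bundle map} is a smooth fibre preserving map over the identity, which need not be linear.

\subsection{Weighted jet bundles}

A \emph{filtered manifold} is a manifold $M$ with subbundles $TM=T^{-k}M\supset\dots\supset T^{-1}M$ such that brackets of sections of $T^{-a}M$ and $T^{-b}M$ lie in $T^{-a-b}M$. The bracket makes each fibre of the associated graded bundle $\gr(TM)$ into a graded nilpotent Lie algebra. We write $\U_{-i}$ for the component of degree $-i$ in the universal enveloping algebra $\U$ of such a Lie algebra.

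A monomial $\xi_1\cdots\xi_\ell$ in vector fields $\xi_\nu\in\Gamma(T^{-a_\nu}M)$ is given the \emph{weight} $a_1+\dots+a_\ell$. Let $E$ be a vector bundle. The \emph{weighted jet} $j^i_xs$ of a section $s$ records, in a local trivialisation, the values at $x$ of all monomials of weight $\leq i$ applied to $s$. These jets form a vector bundle $\J^i(E)$. With $\J^{-1}(E)=0$ there are exact sequences
\begin{equation}\label{exact}
0\to P_i\to\J^i(E)\to\J^{i-1}(E)\to0,\qquad P_i:=\U_{-i}(\gr(TM))^*\otimes E.
\end{equation}
Here a jet $j^i_xs$ with $j^{i-1}_xs=0$ corresponds to the element $\phi\in P_i$ given on monomials of weight $i$ by
$$\phi(X_1\cdots X_\ell)=(\xi_1\cdots\xi_\ell\,s)(x),$$
where $X_\nu\in\gr_{-a_\nu}(T_xM)$ is the class of $\xi_\nu(x)$.

To see this, choose a local frame of $TM$ adapted to the filtration. By commuting vector fields, every monomial is reduced to ordered monomials $\xi^\alpha$ in this frame without raising the weight. As for ordinary jets, finitely many values $\xi^\alpha s(x)$ can be prescribed freely, so those of weight $\leq i$ are fibre coordinates on $\J^i(E)$. Modulo lower weight the commutation relations are those of $\gr(T_xM)$, and \eqref{exact} follows from the Poincar\'e--Birkhoff--Witt theorem.

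For $\phi\in P_i$ and $u\in\U_{-a}$ we define $\phi_u\in P_{i-a}$ by
$$\phi_u(w):=\phi(uw),$$
with $\phi_u=0$ if $a>i$. Note that $(\phi_u)_{u'}=\phi_{uu'}$.

\subsection{Semi-linear operators and their weighted symbols}

An operator has \emph{weighted order} $\leq i$ if it is induced by a bundle map on $\J^i(E)$. We use the same letter for the operator and for the bundle maps it defines on $\J^m(E)$, $m\geq i$.

\begin{defin}
An operator $A:\Gamma(E)\to\Gamma(B)$ is \emph{semi-linear of weighted order} $\leq i$ if $As=A'(j^is)+A''(j^{i-1}s)$ for a vector bundle map $A'$ and a bundle map $A''$. Its \emph{weighted symbol} is $\sigma_i(A):=A'|_{P_i}$.
\end{defin}

\begin{lem}\label{symbols}\
\begin{enumerate}
\item Let $A:\Gamma(E)\to\Gamma(B)$ be semi-linear of weighted order $\leq i$, let $\nabla$ be a linear connection on $B$, and let $\xi\in\Gamma(T^{-a}M)$ have class $X$ in $\gr_{-a}(TM)$. Then $\nabla_\xi\circ A$ is semi-linear of weighted order $\leq i+a$, with symbol $\phi\mapsto\sigma_i(A)(\phi_X)$.
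\item For $0\leq i\leq m$ let $A_i:\Gamma(E)\to\Gamma(B_i)$ be semi-linear of weighted order $\leq i$, with bijective symbol $\sigma_i(A_i)$. Then
$$(A_0,\dots,A_m):\J^m(E)\to B_0\oplus\dots\oplus B_m$$
is a fibre preserving diffeomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Locally $As$ is the sum of a function of $j^{i-1}s$ and an expression $\sum c_\alpha\xi^\alpha s$ in monomials of weight $i$. By the product and chain rules, $\nabla_\xi As$ is the sum of a function of $j^{i+a-1}s$ and $\sum c_\alpha\xi\xi^\alpha s$.

(2) Split the sequences \eqref{exact} locally, so that a jet becomes a tuple $(\phi^0,\dots,\phi^m)$ with $\phi^i\in P_i$. Then $A_i$ is the sum of $\sigma_i(A_i)(\phi^i)$ and a smooth function of $x,\phi^0,\dots,\phi^{i-1}$. The equations $A_i=b_i$ therefore determine $\phi^0,\phi^1,\dots$ in turn, uniquely and smoothly.
\end{proof}

\section{Regular infinitesimal flag structures}\label{flag}

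Let $\g=\g_{-k}\oplus\dots\oplus\g_k=\g_-\oplus\g_0\oplus\p_+$ be a $|k|$-graded semisimple Lie algebra, so that in particular $\g_{-1}$ generates $\g_-$. Let $G$ be a Lie group with Lie algebra $\g$ and $P$ a parabolic subgroup with Lie algebra $\p=\g_0\oplus\p_+$. A \emph{regular infinitesimal flag structure} of type $(G,P)$ is a filtered manifold $M$ with $\gr(T_xM)\cong\g_-$ for all $x$, together with a reduction of the structure group of $\gr(TM)$ to the Levi subgroup $G_0$, see \cite{CS}.

As in \cite{N}, we fix a further reduction $\G_0^{ss}\to M$ to the semisimple part $G_0^{ss}$. Representations $\E,\F,\V,\dots$ of this group induce \emph{natural vector bundles} $E,F,V,\dots$, and equivariant maps induce vector bundle maps. For instance, $\g_{-1}$ induces $H:=T^{-1}M$, and
$$\PP_i:=\U_{-i}(\g_-)^*\otimes\E$$
induces $P_i$. We take $G_0^{ss}$ to be connected, so that its finite dimensional representations are completely reducible. This only serves to choose the maps $\delta$ and $\tau_i$ below equivariantly. Arbitrary smooth choices on the level of bundles would do as well.

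Following \cite{N}, an irreducible representation $\E$ is either complex, or real with irreducible complexification. Statements about weights refer to the complexified data. All our constructions are also valid in the holomorphic category.

Choose Chevalley generators $e_i,f_i,h_i$ $(i\in I)$ of $\g$ adapted to the grading. Thus there is a subset $J\subset I$, with $\dim\z(\g_0)$ elements, such that $e_j\in\g_1$ and $f_j\in\g_{-1}$ for $j\in J$, while the generators with $i\notin J$ generate $\g_0^{ss}$. The $\g_0^{ss}$-module $\g_{-1}$ is the direct sum of irreducible modules $\g_{-1,j}$, $j\in J$, with highest weight vectors $f_j$.

Fix an irreducible representation $\E$ of $G_0^{ss}$, a highest weight vector $\epsilon\in\E^*$, and integers $r_j\geq1$ for $j\in J$. The Cartan product $\F_j:=\circledcirc^{r_j}\g_{-1,j}^*\circledcirc\E$ is dual to the submodule of $S^{r_j}\g_{-1}\otimes\E^*$ generated by $f_j^{r_j}\otimes\epsilon$. Symmetrisation embeds $S^{r_j}\g_{-1}$ into $\U_{-r_j}(\g_-)$, so
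$$\F_j^*=\U(\g_0^{ss})(f_j^{r_j}\otimes\epsilon)\subset\U_{-r_j}(\g_-)\otimes\E^*.$$
The \emph{Cartan projection} $\pi_j:\PP_{r_j}\to\F_j$ is the surjection dual to this inclusion.

\section{Highest weight modules}\label{hw}

In place of Lie algebra cohomology we use the following textbook result, which goes back to Harish-Chandra, see \cite[Theorem 21.4]{Hum}.

\begin{thm}\label{HC}
Let $\g$ be complex semisimple and $\mu$ a dominant integral weight. Suppose that a $\g$-module is generated by a vector $v\neq0$ of weight $\mu$ with $e_iv=0$ and $f_i^{\mu(h_i)+1}v=0$ for all $i\in I$. Then it is the finite dimensional irreducible module of highest weight $\mu$.
\end{thm}

From now on $\mu$ is the dominant integral weight defined by
\begin{equation}\label{mu}
h_i\epsilon=\mu(h_i)\epsilon\quad(i\notin J),\qquad\mu(h_j)=r_j-1\quad(j\in J).
\end{equation}

\begin{prop}\label{pres}
The actions of $\g_-$ and $\g_0^{ss}$ on
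$$\bigl(\U(\g_-)\otimes\E^*\bigr)\Big/\sum_{j\in J}\U(\g_-)\F_j^*$$
extend to an action of $\g$, which makes this quotient into the finite dimensional irreducible module of highest weight $\mu$.
\end{prop}

\begin{proof}
Let $\p_+$ act trivially on $\E^*$, and let $\z(\g_0)$ act by the scalars for which $\epsilon$ has weight $\mu$. Then $\U(\g_-)\otimes\E^*=\U(\g)\otimes_{\U(\p)}\E^*$ is a $\g$-module generated by $\epsilon$, and $e_i\epsilon=0$ for all $i$. The vector $w_j:=f_j^{r_j}\epsilon$ is also killed by all $e_i$. For $i\neq j$ this holds since $[e_i,f_j]=0$, and
$$e_jw_j=r_j\bigl(\mu(h_j)-r_j+1\bigr)f_j^{r_j-1}\epsilon=0.$$
Hence $\U(\g_-)\F_j^*=\U(\g_-)\U(\p)w_j=\U(\g)w_j$ is a $\g$-submodule. These submodules lie in negative degrees, so the class $v$ of $\epsilon$ in the quotient is nonzero. It satisfies $f_i^{\mu(h_i)+1}v=0$, by construction for $i\in J$, and because $\E^*$ is finite dimensional for $i\notin J$. Now apply Theorem \ref{HC}.
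\end{proof}

\section{Prolongation of overdetermined systems}

\subsection{Semi-linear systems when $\z(\g_0)$ is one dimensional}\label{onedim}

Let $M$ carry a structure as in Section \ref{flag}, and assume that $J$ has one element. We drop the index $j$ and write $r$, $\F=\circledcirc^r\g_{-1}^*\circledcirc\E$ and $\pi:\PP_r\to\F$.

\begin{thm}[Neusser]\label{main}
The representation $\E$ and the integer $r\geq1$ determine a natural graded vector bundle $V=V_0\oplus\dots\oplus V_N$ with $V_0=E$. It is induced by the dual of the irreducible $\g$-module of highest weight \eqref{mu}. Write $p_0:V\to E$ for the projection.

For each principal connection $\nabla$ on $\G_0^{ss}$ and each splitting $TM\cong\gr(TM)$ of the filtration, there are a linear connection $\tn$ on $V$ and a linear differential operator $L:\Gamma(E)\to\Gamma(V)$ of weighted order $N$ with $p_0L=\id$, such that the following holds.

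For every semi-linear operator $D:\Gamma(E)\to\Gamma(F)$ of weighted order $r$ with symbol $\pi$, there is a bundle map $C:V\to T^*M\otimes V$ such that $L$ and $p_0$ are inverse bijections
$$\{s\in\Gamma(E):Ds=0\}\longleftrightarrow\{\Sigma\in\Gamma(V):\tn\Sigma+C(\Sigma)=0\}.$$
If $D$ is linear, then so is $C$.
\end{thm}

The objects will be constructed in the order in which they appear in the statement.

\subsection*{Step 1. The graded vector bundle $V$}

Put $\V_i:=\PP_i$ for $0\leq i<r$, and
\begin{equation}\label{defV}
\V_i:=\{\phi\in\PP_i:\pi(\phi_u)=0\text{ for all }u\in\U_{-(i-r)}(\g_-)\}\qquad\text{for }i\geq r.
\end{equation}
The space $\bigoplus_i\PP_i$ is the graded dual of $\U(\g_-)\otimes\E^*$, and $\phi\mapsto\phi_u$ is dual to left multiplication by $u$. So $\V:=\bigoplus_i\V_i$ is the annihilator of $\U(\g_-)\F^*$. By Proposition \ref{pres} it is finite dimensional and dual to the irreducible module of highest weight $\mu$. For real data we use here that \eqref{defV} commutes with complexification. Let $N\geq r-1$ be the top degree of $\V$, and let $V$ be the induced bundle.

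\subsection*{Step 2. The connection $\tn$ and the operator $L$}

By \eqref{defV}, $\phi\in\V$ implies $\phi_X\in\V$ for $X\in\g_-$. Hence we have an equivariant map
$$\partial:\V\to\g_-^*\otimes\V,\qquad(\partial\phi)(X):=-\phi_X.$$
It preserves degrees if $\g_{-a}^*\otimes\V_{i-a}$ is given the degree $i$. For $i\geq1$ it is injective on $\V_i$, since $\U_{-i}(\g_-)$ is spanned by products $Xw$. Choose an equivariant, degree preserving map $\delta:\g_-^*\otimes\V\to\V$ with $\delta\partial=\id$ on $\V_i$ for all $i\geq1$.

Identify $TM$ with $\gr(TM)$ by the given splitting, write $\nabla$ for all induced connections, and set $\tn:=\nabla+\partial$. The equation $\delta\tn\Sigma=0$ then reads
\begin{equation}\label{rec}
\Sigma_i=-\delta(\nabla\Sigma)_i\qquad(1\leq i\leq N),
\end{equation}
where $(\nabla\Sigma)_i$ sends $X\in\gr_{-a}(TM)$ to $\nabla_X\Sigma_{i-a}$. The right hand side involves only $\Sigma_0,\dots,\Sigma_{i-1}$. So \eqref{rec} has exactly one solution with $\Sigma_0=s$, which we denote by $Ls=(L_0s,\dots,L_Ns)$. Thus $L$ is a linear differential operator with $p_0L=\id$, and
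\begin{equation}\label{imL}
\delta\tn\Sigma=0\quad\Longleftrightarrow\quad\Sigma=L(p_0\Sigma).
\end{equation}

\begin{prop}\label{L}
The operator $L_i$ has weighted order $\leq i$, and $\sigma_i(L_i):P_i\to V_i$ is the identity on $V_i$. In particular, $L$ has weighted order $N$, and $(L_0,\dots,L_{r-1})$ is a vector bundle isomorphism $\J^{r-1}(E)\to V_0\oplus\dots\oplus V_{r-1}$.
\end{prop}

\begin{proof}
We use induction on $i$, starting from $L_0=\id$. By Lemma \ref{symbols}(1), the operator $s\mapsto(\nabla Ls)_i$ has weighted order $\leq i$, and its symbol sends $\phi\in V_i$ to the map $X\mapsto\sigma_{i-a}(L_{i-a})(\phi_X)=\phi_X$. This map is $-\partial\phi$, so \eqref{rec} gives $\sigma_i(L_i)(\phi)=\delta\partial\phi=\phi$. The last assertion follows from Lemma \ref{symbols}(2), because $V_i=P_i$ for $i<r$.
\end{proof}

\subsection*{Step 3. The bundle map $C$}

Let $D$ be as in the theorem. Put $m:=N+k$, so that $m\geq r$ and $\tn L$ has weighted order $\leq m$. For $r\leq i\leq m$ consider the iterated covariant derivative of $Ds$ in the directions of $H$,
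$$\nabla_H^{i-r}Ds\in\Gamma\bigl((H^*)^{\otimes(i-r)}\otimes F\bigr).$$
By Lemma \ref{symbols}(1) it is semi-linear of weighted order $\leq i$ in $s$. Its symbol is induced by the equivariant map sending $\phi\in\PP_i$ to
$$(X_1,\dots,X_{i-r})\mapsto\pi(\phi_{X_1\cdots X_{i-r}}).$$
Since $\g_{-1}$ generates $\U(\g_-)$, the kernel of this map is $\V_i$. Let $\W_i$ be its image, choose an equivariant projection $\tau_i$ onto $\W_i$, and define
$$R_is:=\tau_i\nabla_H^{i-r}Ds\in\Gamma(W_i).$$
As $\pi$ is onto, we have $W_r=F$ and $R_r=D$. For $i<r$ put $W_i:=0$ and $R_i:=0$. Finally, let $R:=(R_0,\dots,R_m)$ and $W:=W_0\oplus\dots\oplus W_m$.

\begin{prop}\label{Theta}
The map $\Theta:=(L,R):\J^m(E)\to V\oplus W$ is a fibre preserving diffeomorphism.
\end{prop}

\begin{proof}
The symbol $\sigma_i(R_i):P_i\to W_i$ is onto with kernel $V_i$, and $\sigma_i(L_i)$ is the identity on this kernel. Here $V_i=0$ and $L_i=0$ for $i>N$. So $(L_i,R_i)$ has bijective symbol for every $i\leq m$, and Lemma \ref{symbols}(2) applies.
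\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\tn L$ as a vector bundle map $\J^m(E)\to T^*M\otimes V$ and define
\begin{equation}\label{defC}
C(v):=-(\tn L)\bigl(\Theta^{-1}(v,0)\bigr).
\end{equation}
If $D$ is linear, then so are $\Theta$ and $C$.

Suppose that $Ds=0$. Then $Rs=0$, so $j^ms=\Theta^{-1}(Ls,0)$, and therefore $C(Ls)=-\tn Ls$.

Conversely, suppose that $\tn\Sigma+C(\Sigma)=0$. For a point $x\in M$ choose a local section $t$ of $E$ with $j^m_xt=\Theta^{-1}(\Sigma(x),0)$. By the definitions of $\Theta$ and $C$,
\begin{equation}\label{osc}
Lt(x)=\Sigma(x),\qquad\tn Lt(x)=\tn\Sigma(x),\qquad Rt(x)=0.
\end{equation}
Hence $\delta\tn\Sigma(x)=\delta\tn Lt(x)=0$. Since $x$ is arbitrary, \eqref{imL} gives $\Sigma=Ls$ with $s:=p_0\Sigma$.

Now \eqref{osc} says that $L(s-t)$ vanishes at $x$ together with its first derivatives in all directions of $T_xM$. By Proposition \ref{L} the same is true of the section $j^{r-1}(s-t)$. Every monomial of weight $r$ is the product of a vector field and a monomial of weight $<r$, so $j^r_xs=j^r_xt$. Therefore
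$$Ds(x)=Dt(x)=R_rt(x)=0.$$
Together with $p_0L=\id$, this proves the theorem.
\end{proof}

Along a curve the closed system is an ordinary differential equation for $\Sigma$. This gives the usual consequence.

\begin{cor}
If $M$ is connected, a solution of $Ds=0$ is determined by its weighted $N$-jet at one point. If moreover $D$ is linear, the solution space has dimension at most $\dim\V$.
\end{cor}

\begin{rem}
The section $t$ depends on $x$ and is in general not a solution, not even formally, because the projections $\tau_i$ discard the integrability conditions. The proof only compares $\Sigma$ with $Lt$ to first order at $x$. For this reason no curvature has to be computed and no regularity of the prolonged equations is needed.
\end{rem}

\begin{rem}
The dual action of $X\in\g_-$ on $\V$ is $\phi\mapsto-\phi_X$, so $\partial$ is the Lie algebra differential. Hence $V$ and $\tn$ are those of \cite{N}. The map $\delta^*$ used there is an admissible choice of $\delta$, and with it our $L$ is the operator of \cite{N}.

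As in \cite{N}, the component $C_i(v)$ of degree $i$ depends only on $v_0,\dots,v_{i-1}$. Indeed, the $i$-jet underlying $\Theta^{-1}(v,0)$ depends only on $v_0,\dots,v_i$, and adding $\phi\in V_i$ to $v_i$ adds $\phi$ to this jet. By the proof of Proposition \ref{L}, the operator $(\tn L)_i$ has weighted order $\leq i$ and its symbol sends $\phi$ to $-\partial\phi+\partial\phi=0$.
\end{rem}

\subsection{An example on contact manifolds}

Let $\alpha$ be a contact form on a manifold of dimension $2n+1$, with kernel $H$ and Reeb field $\rho$, and put $\omega:=-d\alpha|_H$. Here $G_0^{ss}=Sp(2n,\R)$. Using indices for $H$, a compatible connection satisfies
\begin{equation}\label{comm}
(\nabla_a\nabla_b-\nabla_b\nabla_a)t=\omega_{ab}\,dt(\rho)-T_{ab}{}^c\nabla_ct
\end{equation}
on functions $t$, where $T$ is the $H$-component of its torsion. Take $\E=\R$ and $r=1$, so that $Ds=\nabla_as-f_a(x,s)$. Then $V=E$, $L=\id$, $\tn=d$ and $m=2$. Moreover, $W_2=S^2H^*\oplus\R\omega$, and $\tau_2$ removes the trace-free skew part.

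To evaluate \eqref{defC} we solve $t(x)=v$, $Rt(x)=0$. The equation $R_1t(x)=0$ gives $\nabla_at=f_a$ at $x$. By \eqref{comm}, the trace of $R_2t(x)=0$ gives $dt(\rho)$. With the normalisation $\omega^{ab}\omega_{ab}=2n$ we obtain
$$C(v)_a=-f_a,\qquad C(v)(\rho)=-\frac1n\,\omega^{ab}\Bigl(\nabla_af_b+f_a\frac{\partial f_b}{\partial v}+\frac12T_{ab}{}^cf_c\Bigr),$$
where $f$ is evaluated at $(x,v)$ and $\nabla_af_b$ is taken with $v$ fixed.

\subsection{Semi-linear systems when $\z(\g_0)$ has any dimension}\label{general}

Now let $J$ be arbitrary, with $r_j$, $\F_j$ and $\pi_j$ as in Section \ref{flag}. The system then has one component for each $j\in J$, and their orders may differ. In \cite[Section 5.3]{N} such a system is prolonged if it differs from a model operator by terms of weighted order less than $\min_jr_j$. General lower order terms are discussed there for linear systems with two components, using a constant rank condition on a prolonged equation. These restrictions are not needed.

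As in \cite{N}, we state the result for complex representations. The proof is the same for real forms of the maps $(\pi_j)_{r_j=i}$, since its algebraic assertions can be checked after complexification.

\begin{thm}
The conclusions of Theorem \ref{main} hold for all systems $D=(D_j)_{j\in J}$ in which $D_j:\Gamma(E)\to\Gamma(F_j)$ is semi-linear of weighted order $r_j$ with symbol $\pi_j$.
\end{thm}

\begin{proof}
Define $\V_i\subset\PP_i$ by imposing \eqref{defV} for all $\pi_j$ with $r_j\leq i$. Define $\V_i'\supset\V_i$ by imposing it only for $r_j<i$. Proposition \ref{pres} identifies $\V$ as before. Step 2 gives $\tn$ and $L$, satisfying \eqref{imL} and $\sigma_i(L_i)|_{V_i}=\id$.

Fix $m\geq N+k$ with $m\geq r_j$ for all $j$. For $i\leq m$ the symbol of $(\nabla_H^{i-r_j}D_j)_{r_j<i}$ has kernel $V_i'$. Let $R_i'$ be this operator followed by a projection onto the image of its symbol, and put
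$$R_i:=\bigl(R_i',(D_j)_{r_j=i}\bigr).$$
The kernel of $\sigma_i(R_i)$ is $V_i$. To see that $\sigma_i(R_i)$ is onto, we need $(\pi_j)_{r_j=i}$ to be onto when restricted to $\V_i'$. Dually, $\bigoplus_{r_j=i}\F_j^*$ must inject into the quotient of $\U(\g_-)\otimes\E^*$ by $\sum_{r_l<i}\U(\g_-)\F_l^*$. The root decomposition gives $\U(\g_-)$ a $\mathbb Z^J$-grading, which counts the factors from each $\g_{-1,l}$. The space $\F_j^*$ is homogeneous, and its degree has only the $j$-th entry nonzero. The space $\U(\g_-)\F_l^*$ is graded, and all its degrees have nonzero $l$-th entry. This gives the injectivity.

So Proposition \ref{Theta} holds, and we define $C$ by \eqref{defC}. As before, $Ds=0$ implies $\tn Ls+C(Ls)=0$. Conversely, a solution of the closed system has the form $\Sigma=Ls$, and for each $x$ there is a section $t=t_x$ satisfying \eqref{osc}. In particular $D_jt_x(x)=0$ for all $j$. It therefore suffices to show, by induction on $i\leq m$, that $j^i_xs=j^i_xt_x$ for all $x\in M$.

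For $i=0$ this is clear. Assume it for $i-1$. Then $D_js$ vanishes on all of $M$ whenever $r_j<i$, and so $R_i's=0$. The jet $\phi:=j^i_x(s-t_x)$ lies in $P_i$ and satisfies
$$\sigma_i(R_i')(\phi)=R_i's(x)-R_i't_x(x)=0.$$
Thus $\phi\in V_i'$, which implies $\phi_X\in V_{i-1}$ for all $X\in H_x$. By Lemma \ref{symbols}(1) and \eqref{osc},
$$\phi_X=\sigma_{i-1}(L_{i-1})(\phi_X)=\nabla_XL_{i-1}(s-t_x)=0.$$
Since $\g_{-1}$ generates $\U(\g_-)$, we conclude that $\phi=0$.
\end{proof}

\end{document}
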